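\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\varrho_\ep}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vc{u}_\ep}
\newcommand{\vH}{\vc{H}}
\newcommand{\vHe}{\vc{H}_\ep}
\newcommand{\vn}{\vc{n}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{\mathbf{curl}}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Oe}{\Omega_{\rm ext}}
\newcommand{\Oi}{\Omega_{\rm int}}
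\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\Cw}{C_{\rm weak}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf On boundary conditions for the compressible MHD system as singular limits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\v rezina and Feireisl obtained four boundary conditions for the compressible MHD system by penalizing its transport coefficients outside the fluid. We give a short, self-contained proof of their theorem and make precise what it requires of the transition layers. The proof consists of:
\begin{enumerate}
\item One integral identity, which gives both the pressure estimate and the weak continuity of the effective viscous flux.
\item One inequality for the square root of the truncated density, which gives strong convergence in the fluid and the solid at once, without renormalizing the limit density.
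\item One weak convergence argument, which gives all four boundary conditions.
\end{enumerate}
\end{abstract}

{\small
\noindent{\bf 2020 Mathematics Subject Classification:} 35Q35 (primary); 76W05, 76N10 (secondary)

\medbreak
\noindent{\bf Keywords:} compressible MHD system, penalization, compactness of the density

\tableofcontents
}

\section{Introduction}\label{i}

The density $\vr$, the velocity $\vu$ and the magnetic field $\vH$ of a viscous, electrically conducting gas obey the equations of magnetohydrodynamics (MHD),
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)&=\Div\mathbb S-\beta\vu+\Div\mathbb M,\label{i2}\\
\partial_t(\mu\vH)+\Curl(\mu\vH\times\vu+\eta\Curl\vH)&=0,\qquad \Div(\mu\vH)=0.\label{i3}
\end{align}
We work in dimension $d=2,3$, with $p(\vr)=a\vr^\gamma$, $a>0$, $\gamma>d/2$. Plane fields are regarded as three-dimensional ones when vector products and curls are formed. The stresses are
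\[
\mathbb S=\nu\,\mathbb D^0\vu+\lambda\Div\vu\,\mathbb I,\qquad
\mathbb D^0\vu=\nabla\vu+\nabla^t\vu-\tfrac2d\Div\vu\,\mathbb I,\qquad
\mathbb M=\pm\mu\big(\vH\otimes\vH-\tfrac12|\vH|^2\mathbb I\big).
\]
The sign of $\mathbb M$ plays no role below. The friction $\beta$, the viscosities $\nu,\lambda$, the permeability $\mu$ and the resistivity $\eta$ are given functions of $x$.

The system is posed on the torus $\Td$ with periodic cell $(-L,L)^d$. Two Lipschitz domains $\Oi\Subset\Omega\Subset(-L,L)^d$ determine the fluid region, the exterior and the solid:
\[
\Omega_F=\Omega\setminus\Ov{\Omega}_{\rm int},\qquad \Oe=\Td\setminus\Ov\Omega,\qquad \Omega_S=\Oi\cup\Oe .
\]
Letting the magnetic field extend beyond the fluid goes back to Ladyzhenskaya and Solonnikov \cite{LS} in the incompressible case. For compressible fluids, B\v rezina and Feireisl \cite{BF} immobilize the material in $\Omega_S$ by large friction and viscosity, in the spirit of \cite{FNS}. At the same time they send the exterior values of $\mu,\eta$ to limits $\mu_{\rm ext},\eta_{\rm ext}\in[0,\infty]$. Their main theorem identifies the resulting conditions on $\partial\Omega$:
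\begin{enumerate}
\item {\bf Perfect electric isolator:} $0<\mu_{\rm ext}<\infty$, $\eta_{\rm ext}=\infty$. The traces $\vH\times\vn$ and $\mu\vH\cdot\vn$ do not jump, and $\Curl\vH=0$ in $\Oe$.
\item {\bf Perfect magnetic conductor:} $\mu_{\rm ext}=\infty$, $0<\eta_{\rm ext}<\infty$. Here $\vH\times\vn=0$.
\item {\bf Perfect electric conductor:} $\mu_{\rm ext}=\eta_{\rm ext}=0$. Here $\vH\cdot\vn=0$, $\Curl\vH\times\vn=0$.
\item {\bf Isolator type:} $\mu_{\rm ext}=0$, $\eta_{\rm ext}=\infty$. Here $\vH\cdot\vn=0$, $\Curl\vH\cdot\vn=0$.
\end{enumerate}
We refer to these as cases 1--4.

The main difficulty is the strong convergence of the density. In \cite{BF} the solid is treated separately, and the fluid is referred to the theory of Lions \cite{L} and Feireisl \cite{F1,F2}. That theory has five stages: a pressure estimate, the effective viscous flux identity, a bound on oscillations, a proof that the limit density is a renormalized solution, and a comparison of truncated versions of $\vr\log\vr$. The recent work of Liu and Zhang \cite{LZ} on smaller $\gamma$ goes through the same stages.

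Our main simplification removes the last two stages. Let $z$ and $w$ be the weak limits of $\sqrt{\min\{\vre,k\}}$ and of its square. As $z$ is bounded, the evolution of the variance $\int(w-z^2)\dx$ can be computed directly. The two truncation errors cancel up to a term that tends to zero as $k\to\infty$, and the other term has a sign. This is the whole argument, and it covers the solid as well; see Section \ref{Zd}. The first three stages are proved in full, without the div--curl lemma or commutator theorems for Riesz transforms. The four boundary conditions are then read off from the weak limits of $\sqrt{\mu_\ep}\,\vHe$ and $\sqrt{\eta_\ep}\Curl\vHe$.

Several ingredients are borrowed. The flux identity and the use of weak limits of fractional powers of $\vr$ are due to Lions \cite[Chapter 5]{L}, who needs $\vr\in L^2$. Jiang and Zhang \cite{JZ} used such powers for symmetric flows with $\gamma>1$. The truncations and the bound \eqref{Z15} are due to Feireisl \cite{F1}. Estimating the field $\vc V$ of Lemma \ref{LT} through its divergence and curl is an observation of Feireisl, Maslowski and Novotn\'y \cite{FMN}, and one identity serves the first two stages also in \cite{LZ}. The pull-back in Section \ref{Ai} is a standard device, cf.\ Ern and Guermond \cite{EG}. Besides basic facts on Sobolev spaces, we quote only the Calder\'on--Zygmund inequality and the commutator lemma of DiPerna and Lions.

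Section \ref{P} defines the solutions and collects the tools. Section \ref{Z} describes the penalization and performs the limit in the fluid equations. The theorem is stated in Section \ref{M}, where Remark \ref{RM} lists its differences from the wording of \cite{BF}. Section \ref{A} completes the proof.

\section{The system with smooth coefficients}\label{P}

\subsection{Weak solutions}

An equation $\partial_tf+\Div\vc F=g$ is said to hold \emph{weakly}, with initial value $f_0$, if
\[
\int_{\Td}f(\tau)\varphi\dx=\int_{\Td}f_0\varphi\dx+\int_0^\tau\!\!\int_{\Td}(\vc F\cdot\nabla\varphi+g\varphi)\dx\dt
\quad\text{for all }\tau\in[0,T],\ \varphi\in C^1(\Td).
\]
We write $L^2L^r$ for $L^2(0,T;L^r(\Td))$, and similarly for other spaces. We set
\[
s=\frac{2\gamma}{\gamma+1},\qquad e(\vr,\vc m)=\frac{|\vc m|^2}{2\vr}+\frac{a\vr^\gamma}{\gamma-1},\qquad
\mathcal D=\mathbb S:\nabla\vu=\frac\nu2|\mathbb D^0\vu|^2+\lambda|\Div\vu|^2,
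\]
where $e$ is extended to $\vr=0$ as a convex lower semicontinuous function.

\begin{Definition}[\bf Finite energy weak solution]\label{DP}
Let $\beta,\lambda\ge0$ and $\nu,\mu,\eta>0$ belong to $C^1(\Td)$. A finite energy weak solution with data $(\vr_0,\vc m_0,\vH_0)$ is a triple $(\vr,\vu,\vH)$ with the following properties.
\begin{itemize}
\item The functions $\vr\ge0$, $\vr\vu$, $\vH$ are weakly continuous in time with values in $L^\gamma$, $L^s$, $L^2$, respectively. Moreover $\vu\in L^2W^{1,2}$ and $\Curl\vH\in L^2L^2$.
\item Equations \eqref{i1}, \eqref{i2} hold weakly with initial values $\vr_0$, $\vc m_0$. For $b\in C^1[0,\infty)$ with $b'\in C_c[0,\infty)$,
\begin{equation}\label{P1}
\partial_tb(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu
\end{equation}
holds weakly with initial value $b(\vr_0)$.
\item We have $\Div(\mu\vH)=0$ and, for all $\tau$ and all $\bfphi\in C^1(\Td;\mathbb R^d)$,
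\begin{equation}\label{P2}
\int_{\Td}\mu\big(\vH(\tau)-\vH_0\big)\cdot\bfphi\dx=-\int_0^\tau\!\!\int_{\Td}(\mu\vH\times\vu+\eta\Curl\vH)\cdot\Curl\bfphi\dx\dt.
\end{equation}
\item For all $\tau$,
\begin{multline}\label{P3}
\int_{\Td}\Big(e(\vr,\vr\vu)+\frac\mu2|\vH|^2\Big)(\tau)\dx+\int_0^\tau\!\!\int_{\Td}\big(\mathcal D+\eta|\Curl\vH|^2+\beta|\vu|^2\big)\dx\dt\\
\le\int_{\Td}\Big(e(\vr_0,\vc m_0)+\frac\mu2|\vH_0|^2\Big)\dx.
\end{multline}
\end{itemize}
\end{Definition}

The dissipative weak solutions of \cite{BF} belong to this class. For $k\ge1$ and $0<\alpha\le1$, the function $f=\min\{\vr,k\}^\alpha$ satisfies, weakly,
\begin{equation}\label{P4}
\partial_tf+\Div(f\vu)=\big((1-\alpha)f+\alpha k^\alpha 1_{\{\vr>k\}}\big)\Div\vu .
\end{equation}
To see this, take $b(0)=0$ and $b'(y)=\alpha y^{\alpha-1}\zeta_n(y)$ in \eqref{P1}, where $\zeta_n\in C_c(0,k+1)$, $0\le\zeta_n\le1$ and $\zeta_n\to1_{(0,k]}$ pointwise. Then use dominated convergence.

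\subsection{Auxiliary results}

Let $\av{\cdot}$ denote the mean over $\Td$. By the Calder\'on--Zygmund inequality, every vector distribution $\vc v$ on $\Td$ satisfies
\begin{equation}\label{P5}
\|\vc v\|_{W^{1,\sigma}}\le c_\sigma\big(\|\Div\vc v\|_{L^\sigma}+\|\Curl\vc v\|_{L^\sigma}+|\av{\vc v}|\big),\qquad1<\sigma<\infty.
\end{equation}
As $\gamma>d/2$, we may fix $q\in(\gamma,\infty)$ with $\frac1q<\frac1d-\frac1{2\gamma}$. Put $\frac1r=\frac12+\frac1q$. Then $q>d$ and $1<r<2$. Since $\frac1{s'}=\frac12-\frac1{2\gamma}>\frac1r-\frac1d$, we also have
\begin{equation}\label{P6}
W^{1,r}\subset L^{s'}\ \text{compactly},\qquad \|vf\|_{L^{s'}}\le c\|v\|_{W^{1,2}}\|f\|_{L^q}.
\end{equation}
The next two lemmas are classical.

\begin{Lemma}\label{LP}
Let $f_\ep$ be bounded in $L^\infty L^\sigma$, $s\le\sigma<\infty$, and let the functions $t\mapsto\int_{\Td}f_\ep\varphi\dx$ be equicontinuous for each smooth $\varphi$. Then $f_\ep\to f$ in $\Cw([0,T];L^\sigma)$ along a subsequence. If also $v_\ep\to v$ weakly in $L^2W^{1,r}$, then $f_\ep v_\ep$ is bounded in $L^2L^1$ and tends to $fv$ in distributions.
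\end{Lemma}

\begin{proof}
The first claim is the Arzel\`a--Ascoli theorem. By \eqref{P6}, $L^\sigma$ embeds compactly in $(W^{1,r})^*$, so $f_\ep\to f$ strongly in $C([0,T];(W^{1,r})^*)$. The second claim follows.
\end{proof}

Because of the bound in $L^2L^1$, these products may also be tested against continuous functions over any interval $(0,\tau)$. We often apply the lemma locally, after multiplying by a cut-off function.

\begin{Lemma}\label{LD}
Let $\vu\in L^2W^{1,2}$, $g\in L^2L^2$, and let a bounded function $z$ satisfy $\partial_tz+\Div(z\vu)=g$ weakly. Then $z\in C([0,T];L^2)$ and
\[
\int_{\Td}\big(z^2(\tau)-z^2(0)\big)\dx=\int_0^\tau\!\!\int_{\Td}\big(2zg-z^2\Div\vu\big)\dx\dt\quad\text{for all }\tau.
\]
\end{Lemma}

\begin{proof}
Let $[\,\cdot\,]_\delta$ denote mollification in $x$. For bounded $z$ and $\vu\in L^1W^{1,1}$, the commutator $R_\delta=\Div([z]_\delta\vu)-[\Div(z\vu)]_\delta$ tends to zero in $L^1L^1$ \cite[Lemma II.1]{DL}. Multiply $\partial_t[z]_\delta+\Div([z]_\delta\vu)=[g]_\delta+R_\delta$ by $2[z]_\delta$, integrate, and let $\delta\to0$. This gives the identity. Thus $z$ is weakly continuous in $L^2$ with continuous norm, hence continuous.
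\end{proof}

\section{Penalization and the limit in the fluid equations}\label{Z}

As in \cite{BF}, each coefficient $\Lambda=\beta,\nu,\lambda,\mu,\eta$ is assigned three constants $\Lambda_F$, $\Lambda^\ep_{\rm int}$, $\Lambda^\ep_{\rm ext}$ and a function $\Lambda_\ep\in C^1(\Td)$ such that
\begin{equation}\label{Z1}
\begin{gathered}
\min\{\Lambda_F,\Lambda^\ep_{\rm int},\Lambda^\ep_{\rm ext}\}\le\Lambda_\ep\le\max\{\Lambda_F,\Lambda^\ep_{\rm int},\Lambda^\ep_{\rm ext}\},\\
\Lambda_\ep=\Lambda^\ep_{\rm int}\text{ in }\Oi,\qquad\Lambda_\ep=\Lambda^\ep_{\rm ext}\text{ in }\Oe,\\
\Lambda_\ep=\Lambda_F\text{ on each compact }Q\subset\Omega_F\text{ for }\ep<\ep_0(Q).
\end{gathered}
\end{equation}
Here $\beta_F=0$, $\lambda_F\ge0$, and $\nu_F,\mu_F,\eta_F,\mu_{\rm int},\eta_{\rm int}$ are positive and independent of $\ep$. As $\ep\to0$,
\begin{equation}\label{Z2}
\begin{gathered}
\beta^\ep_{\rm int},\beta^\ep_{\rm ext}\to\infty,\qquad
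\nu^\ep_{\rm int},\nu^\ep_{\rm ext}\to\infty\ \text{ if }d=3,\qquad
\lambda^\ep_{\rm int},\lambda^\ep_{\rm ext}\to\infty\ \text{ if }d=2,\\
(\mu^\ep_{\rm ext},\eta^\ep_{\rm ext})\to(\mu_{\rm ext},\eta_{\rm ext})\ \text{ as in one of the cases 1--4}.
\end{gathered}
\end{equation}
Bounds are always meant uniformly for small $\ep$. We record two conditions that are implicit in \cite{BF} (see Remark \ref{RM}):
\begin{equation}\label{Z3}
\nu_\ep^{-1}\text{ is bounded on }\Td,\qquad \mu_\ep^{\pm1},\ \eta_\ep^{\pm1}\text{ are bounded on compact subsets of }\Omega .
\end{equation}
Let $(\vre,\vue,\vHe)$ be finite energy weak solutions with data $(\vr_0,\vc m_{0,\ep},\vH_{0,\ep})$ of bounded energy, where
\begin{equation}\label{Z4}
\vc m_{0,\ep}=\vc m_0\text{ in }\Omega_F,\quad\int_{\Omega_S}\frac{|\vc m_{0,\ep}|^2}{\vr_0}\dx\to0,\quad
\vH_{0,\ep}\to\vH_0\text{ in }L^2(\Td),\quad\Div(\mu_\ep\vH_{0,\ep})=0.
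\end{equation}
We pass to (diagonal) subsequences without comment, and $\Ov{v_\ep}$ denotes the weak limit of $v_\ep$.

\subsection{Consequences of the energy inequality}

By \eqref{P3}, $\vre$ is bounded in $L^\infty L^\gamma$, $\vre|\vue|^2$ in $L^\infty L^1$, and so $\vre\vue$ in $L^\infty L^s$. The friction term gives $\vue\to0$ in $L^2((0,T)\times\Omega_S)$. On the torus, integration by parts shows
\begin{equation}\label{Z5}
\|\mathbb D^0\vc v\|_{L^2}^2=2\|\nabla\vc v\|_{L^2}^2+\big(2-\tfrac4d\big)\|\Div\vc v\|_{L^2}^2\ge2\|\nabla\vc v\|_{L^2}^2 .
\end{equation}
With Poincar\'e's inequality, this yields $\vue\to\vu$ weakly in $L^2W^{1,2}$, where $\vu=0$ in $\Omega_S$. Moreover,
\begin{equation}\label{Z6}
\Div\vue\to0\quad\text{in }L^2(0,T;L^2_{\rm loc}(\Omega_S)).
\end{equation}
For $d=2$ this is immediate from \eqref{P3} and \eqref{Z2}. For $d=3$ they give $\mathbb D^0\vue\to0$ in $L^2((0,T)\times\Omega_S)$, and we apply \eqref{Z5} to $\zeta\vue$, $\zeta\in C_c^\infty(\Omega_S)$.

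On a compact subset of $\Omega_F$ the coefficients are eventually constant, so $\Div\vHe=0$ there. Applying \eqref{P5} to $\zeta\vHe$, $\zeta\in C_c^\infty(\Omega_F)$, we get $\vHe\to\vH$ weakly in $L^2(0,T;W^{1,2}_{\rm loc}(\Omega_F))$.

The fluxes in \eqref{i1}, and locally in $\Omega_F$ those in \eqref{i2} and \eqref{i3}, are bounded in $L^2L^1$. Hence Lemma \ref{LP} applies to $\vre$, and locally in $\Omega_F$ to $\vre\vue$ and $\vHe$. We obtain $\vre\to\vr$ in $\Cw([0,T];L^\gamma)$ and, in distributions,
\begin{equation}\label{Z7}
\vre\vue\to\vr\vu\ \text{ in }(0,T)\times\Td,\qquad
\vre\vue\otimes\vue\to\vr\vu\otimes\vu,\quad\mathbb M_\ep\to\mathbb M\ \text{ in }(0,T)\times\Omega_F.
\end{equation}
In the fluid equations, only the pressure remains to be identified.

\subsection{Pressure estimate and effective viscous flux}

Where the coefficients take their fluid values, \eqref{i2} reads
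\begin{equation}\label{Z8}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla F=\Div\mathbb A+\vc K,
\end{equation}
with
\[
F=p(\vr)-\kappa\Div\vu,\quad\kappa=\lambda_F+2\nu_F\big(1-\tfrac1d\big)>0,\quad
\mathbb A=\nu_F(\nabla\vu-\nabla^t\vu),\quad\vc K=\Div\mathbb M .
\]
Note that $\mathbb A$ is skew-symmetric, and that $|\vc K_\ep|\le c|\vHe||\nabla\vHe|$ is locally bounded in $L^1$.

\begin{Lemma}\label{LT}
Let $\phi\in C_c^\infty((0,T)\times\Omega_F)$. Suppose \eqref{Z8} holds near $\operatorname{supp}\phi$, with $\vr\vu\in L^\infty L^s$, $\vu\in L^2W^{1,2}$, locally integrable $F$, $\vc K$, and skew-symmetric $\mathbb A\in L^2L^2$. Let $f$ be bounded, with $\partial_tf+\Div(f\vu)=g\in L^2L^2$. Put
\[
\bPhi=\nabla\Delta^{-1}(f-\av f),\qquad\vc V=\partial_t\bPhi+(\vu\cdot\nabla)\bPhi.
\]
Then
\begin{gather}
\|\bPhi\|_{L^\infty W^{1,q}}+\|\vc V\|_{L^2W^{1,r}}\le c\big(1+\|\vu\|_{L^2W^{1,2}}\big)\|f\|_{L^\infty L^q}+c\|g\|_{L^2L^r},\label{Z9}\\
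\int_0^T\!\!\int_{\Td}\phi F\,(f-\av f)\dx\dt=-\int_0^T\!\!\int_{\Td}\big(\phi\,\vr\vu\cdot\vc V+\vc G\cdot\bPhi\big)\dx\dt,\label{Z10}
\end{gather}
where $\vc G=\vr\vu\,(\partial_t\phi+\vu\cdot\nabla\phi)+F\nabla\phi-\mathbb A\nabla\phi+\phi\vc K$.
\end{Lemma}

\begin{proof}
We have $\Div\bPhi=f-\av f$, $\Curl\bPhi=0$ and $\av{\bPhi}=0$. Hence $\av{\vc V}=\av{(\vu\cdot\nabla)\bPhi}$ and, summing over repeated indices,
\[
\Div\vc V=g-\av g-f\Div\vu+\partial_iu_l\,\partial_l\Phi_i,\qquad
\partial_iV_j-\partial_jV_i=\partial_iu_l\,\partial_l\Phi_j-\partial_ju_l\,\partial_l\Phi_i .
\]
The product rule used here extends by density to $(\vu,f)\in W^{1,2}\times L^q$, with $\vu\cdot\nabla f$ read as $\Div(f\vu)-f\Div\vu$. Now \eqref{Z9} follows from \eqref{P5} and H\"older's inequality.

Identity \eqref{Z10} is \eqref{Z8} tested by $\bfphi=\phi\bPhi$, because $\mathbb A:\nabla\bPhi=0$. To justify this test, note that $\partial_t\bPhi=\vc V-(\vu\cdot\nabla)\bPhi\in L^2L^{s'}$ by \eqref{P6}, and mollify $\bfphi$ in $(t,x)$. Then $\partial_t\bfphi$ converges in $L^2L^{s'}$, $\nabla\bfphi$ in $L^2L^q$, and $(\vu\cdot\nabla)\bfphi$ in $L^1L^{s'}$, while $\bfphi$ and $\Div\bfphi$ converge weakly-(*) in $L^\infty$. So every term converges.
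\end{proof}

We use the lemma twice with $f_\ep=\min\{\vre,k\}^\alpha$. By \eqref{P4}, $|g_\ep|\le f_\ep|\Div\vue|$. The fields $\vc G_\ep$ are bounded in $L^1L^1$.

\medskip\noindent{\bf Pressure estimate.}
Take $\alpha=\gamma/q$ and $\phi\ge0$. The right-hand side of \eqref{Z9} is bounded uniformly in $\ep$ and $k$. So is that of \eqref{Z10}, as $W^{1,r}\subset L^{s'}$ and $W^{1,q}\subset L^\infty$. The integrals of $\phi F_\ep\av{f_\ep}$ and $\phi f_\ep\Div\vue$ are bounded too, whence $\iint\phi\,p(\vre)f_\ep\dx\dt\le c(\phi)$. Letting $k\to\infty$, we find that
\begin{equation}\label{Z11}
p(\vre)\ \text{ is bounded in }L^{1+1/q}_{\rm loc}((0,T)\times\Omega_F).
\end{equation}
By \eqref{Z7}, the limit therefore satisfies \eqref{Z8} with $F=\Ov{F_\ep}$, and $\vc G_\ep\to\vc G$ against continuous functions.

\medskip\noindent{\bf Effective viscous flux.}
Now fix $k\in\mathbb N$ and $\alpha\in\{\frac12,1\}$. By Lemma \ref{LP}, $f_\ep\to f$ in $\Cw([0,T];L^q)$, and
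\begin{equation}\label{Z12}
\partial_tf+\Div(f\vu)=\Ov{g_\ep}\ \text{ weakly},\qquad f(0)=\min\{\vr_0,k\}^\alpha .
\end{equation}
Thus \eqref{Z10} holds both for small $\ep$ and for the limit. Since $\bPhi_\ep\to\bPhi$ in $\Cw([0,T];W^{1,q})$ and $q>d$, we have $\bPhi_\ep\to\bPhi$ uniformly. Likewise $\av{f_\ep}\to\av f$ uniformly. Lemma \ref{LP} applied to $\nabla\bPhi_\ep$ and $\vue$ gives $\vc V_\ep\to\vc V$ in distributions, hence weakly in $L^2W^{1,r}$ by \eqref{Z9}. Applied to $\vre\vue$ and $\vc V_\ep$, it then gives $\vre\vue\cdot\vc V_\ep\to\vr\vu\cdot\vc V$ in $(0,T)\times\Omega_F$. Comparing the two versions of \eqref{Z10}, we obtain Lions' identity
\begin{equation}\label{Z13}
\Ov{F_\ep(f_\ep-f)}=0\quad\text{in }(0,T)\times\Omega_F .
\end{equation}
As $p(f^{1/\alpha})(f_\ep-f)\to0$ weakly, this can be written as
\begin{equation}\label{Z14}
\kappa\,\Ov{(f_\ep-f)\Div\vue}=\Ov{\big(p(\vre)-p(f^{1/\alpha})\big)(f_\ep-f)}\ \ge0\quad\text{in }(0,T)\times\Omega_F .
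\end{equation}
The sign holds because $f_\ep$ and $f$ are the values of the nondecreasing function $\min\{\cdot,k\}^\alpha$ at $\vre$ and at $f^{1/\alpha}\le k$.

\subsection{Strong convergence of the density}\label{Zd}

For fixed $k$, put
\[
z_\ep=\sqrt{\min\{\vre,k\}},\qquad w_\ep=z_\ep^2,\qquad\chi_\ep=1_{\{\vre>k\}},\qquad z=\Ov{z_\ep},\qquad w=\Ov{w_\ep}.
\]
The constants below do not depend on $k$.

For $\alpha=1$, the product on the right of \eqref{Z14} is at least $a|w_\ep-w|^{\gamma+1}$, since $|\vre^\gamma-w^\gamma|\ge|\vre-w|^\gamma\ge|w_\ep-w|^\gamma$. Hence $a\,\Ov{|w_\ep-w|^{\gamma+1}}\le\kappa\,\Ov{(w_\ep-w)\Div\vue}$ in $(0,T)\times\Omega_F$. Both sides are weak limits in $L^2L^2$, so we may integrate over this whole set. H\"older's inequality and $\gamma+1>2$ give
\begin{equation}\label{Z15}
\lim_{\ep\to0}\|w_\ep-w\|_{L^{\gamma+1}((0,T)\times\Omega_F)}\le c .
\end{equation}

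Next, let $X=\Ov{(z_\ep-z)\Div\vue}$ and $Y=\Ov{\chi_\ep\Div\vue}$. In the solid $X=Y=0$ by \eqref{Z6}, and in the fluid $X\ge0$ by \eqref{Z14}. Equations \eqref{Z12} read
\[
\partial_tw+\Div(w\vu)=kY,\qquad\partial_tz+\Div(z\vu)=\tfrac12\big(z\Div\vu+X+\sqrt k\,Y\big),\qquad w(0)=z(0)^2 .
\]
Integrate the first one, apply Lemma \ref{LD} to the second, and subtract:
\begin{equation}\label{Z16}
\int_{\Td}(w-z^2)(\tau)\dx=\int_0^\tau\!\!\int_{\Omega_F}\Big[(k-\sqrt k\,z)\,Y-zX\Big]\dx\dt .
\end{equation}
From $w_\ep\le\sqrt k\,z_\ep\le k$ we get $w\le\sqrt k\,z\le k$. As $w_\ep=k$ wherever $\chi_\ep=1$, it follows that
\[
0\le(k-\sqrt k\,z)\chi_\ep\le(k-w)\chi_\ep=(w_\ep-w)\chi_\ep .
\]
So the truncation error involves only the oscillation $w_\ep-w$, and not the size of the density. We drop $zX\ge0$ and use H\"older's inequality, \eqref{Z15} and $|\{\vre>k\}|\le ck^{-\gamma}$. With $\theta=\frac12-\frac1{\gamma+1}>0$,
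\begin{equation}\label{Z17}
\int_{\Td}(w-z^2)(\tau)\dx\le\limsup_{\ep\to0}\int_0^T\!\!\int_{\Omega_F}|w_\ep-w|\,|\Div\vue|\,\chi_\ep\dx\dt\le ck^{-\gamma\theta}.
\end{equation}

By Lemma \ref{LD}, $z_\ep$ and $z$ belong to $C([0,T];L^2)$. In particular $z$ has compact range in $L^2$, so that
\[
\|(z_\ep-z)(\tau)\|_{L^2}^2=\int_{\Td}(w_\ep-2z_\ep z+z^2)(\tau)\dx\to\int_{\Td}(w-z^2)(\tau)\dx\quad\text{uniformly in }\tau.
\]
Also $\|(\sqrt{\vre}-z_\ep)(\tau)\|_{L^2}^2\le\int_{\Td}\vre\chi_\ep\dx\le ck^{1-\gamma}$. Since $k$ is arbitrary, \eqref{Z17} shows that $\sqrt{\vre}$ is a Cauchy sequence in $C([0,T];L^2)$. Therefore $\vre\to\vr$ in $C([0,T];L^1)$.

We can now pass to the limit in \eqref{i1} and \eqref{P1}. By \eqref{Z11} and the bound in $L^\infty L^1$, we have $p(\vre)\to p(\vr)$ in $L^1((0,T)\times Q)$ for compact $Q\subset\Omega_F$. Together with \eqref{Z7}, this gives the limit in \eqref{i2}. Recalling that $\vu=0$ outside the Lipschitz set $\Omega_F$, we arrive at the following result.

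\begin{Proposition}\label{ZP}
Under \eqref{Z1}--\eqref{Z4}, along a subsequence,
\begin{equation}\label{Z18}
\begin{aligned}
\vre&\to\vr&&\text{in }\Cw([0,T];L^\gamma(\Td))\text{ and in }C([0,T];L^\sigma(\Td)),\ 1\le\sigma<\gamma,\\
\vue&\to\vu&&\text{weakly in }L^2(0,T;W^{1,2}(\Td)).
\end{aligned}
\end{equation}
In $\Omega_S$ we have $\vu=0$ and $\vr=\vr_0$, and $\vu\in L^2(0,T;W^{1,2}_0(\Omega_F))$. Equations \eqref{i1} and \eqref{P1} hold weakly on $\Td$ with initial density $\vr_0$. Equation \eqref{i2} holds weakly for test functions in $C^1_c(\Omega_F;\mathbb R^d)$, with the fluid values of the coefficients and initial value $\vc m_0$.
\end{Proposition}

\section{Main result}\label{M}

\subsection{Weak form of the limit problems}

From now on $\mu,\eta:\Td\to[0,\infty]$ denote the piecewise constant a.e.\ limits of $\mu_\ep,\eta_\ep$. Let $U=\Td$ in case 1 and $U=\Omega$ in cases 2--4. In every case we require
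\begin{equation}\label{M1}
\vH\in L^\infty(0,T;L^2(U)),\qquad\Curl\vH\in L^2((0,T)\times U),\qquad\Div(\mu\vH)=0\ \text{ in }U,
\end{equation}
and, for all $\tau\in[0,T]$,
\begin{equation}\label{M2}
\int_U\mu\big(\vH(\tau)-\vH_0\big)\cdot\bfphi\dx=-\int_0^\tau\!\!\int_\Omega(\mu\vH\times\vu+\eta\Curl\vH)\cdot\Curl\bfphi\dx\dt .
\end{equation}
The test functions and the additional constraints are those of \cite[Section 4.1]{BF}:
\begin{equation}\label{M3}
\begin{array}{c|l|l}
\text{case}&\text{test functions}&\text{constraints}\\\hline
1&\bfphi\in C^1(\Td),\ \Curl\bfphi=0\text{ in }\Oe&\Curl\vH=0\text{ in }\Oe\\
2&\bfphi\in C^1_c(\Omega)&\vH\times\vn=0\text{ on }\partial\Omega\\
3&\bfphi\in C^1(\Ov\Omega)&\vH\cdot\vn=0\text{ on }\partial\Omega\\
4&\bfphi\in C^1_c(\Omega)&\vH\cdot\vn=\Curl\vH\cdot\vn=0\text{ on }\partial\Omega
\end{array}
\end{equation}
The transmission conditions of case 1 are contained in \eqref{M1}. The condition $\Curl\vH\times\vn=0$ of case 3 is the natural boundary condition in \eqref{M2}. Traces are defined by Green's formula. Thus the tangential (normal) trace of a field on $\Omega$ vanishes if its extension by zero has square integrable curl (divergence) on $\Td$.

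\subsection{Singular limits}

\begin{Theorem}[{\bf Singular limits}, cf.\ {\cite[Theorem 4.1]{BF}}]\label{MT}
Assume \eqref{Z1}--\eqref{Z3}. Let $(\vre,\vue,\vHe)$ be finite energy weak solutions whose data have bounded energy and satisfy \eqref{Z4}. Then, in each of the cases 1--4, a subsequence converges in the sense of \eqref{Z18}, and
\[
\vHe\to\vH\ \text{ weakly-(*) in }L^\infty(0,T;L^2(Q))\text{ for every compact }Q\subset U.
\]
The limit satisfies the fluid equations as in Proposition \ref{ZP}, the induction equation \eqref{M1}--\eqref{M3} and, for all $\tau\in[0,T]$, the energy inequality
\begin{multline}\label{M4}
\int_{\Omega_F}e(\vr,\vr\vu)(\tau)\dx+\int_U\frac\mu2|\vH(\tau)|^2\dx
+\int_0^\tau\!\Big(\int_{\Omega_F}\mathcal D\dx+\int_\Omega\eta|\Curl\vH|^2\dx\Big)\dt\\
\le\int_{\Omega_F}e(\vr_0,\vc m_0)\dx+\liminf_{\ep\to0}\int_{\Td}\frac{\mu_\ep}2|\vH_{0,\ep}|^2\dx .
\end{multline}
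The last term equals $\int_U\frac\mu2|\vH_0|^2\dx$ in cases 1, 3, 4. It does so in case 2 provided the penalized region carries no initial magnetic energy in the limit:
\begin{equation}\label{M5}
\int_{\{\mu_\ep>\bar\mu\}}\mu_\ep|\vH_{0,\ep}|^2\dx\to0,\qquad\bar\mu=\max\{\mu_F,\mu_{\rm int}\}.
\end{equation}
\end{Theorem}

\begin{Remark}[\bf Comparison with the wording of \cite{BF}]\label{RM}
We need neither the differential form of the energy inequality nor positivity of the mass. In three places we depart from the literal text of \cite{BF}.

\smallskip\noindent(a) \emph{Topology for the density.} The theorem in \cite{BF} prints $C([0,T];L^\gamma)\cap L^1((0,T)\times\Td)$. We read the first space as $\Cw([0,T];L^\gamma)$. This is what \cite[Proposition 3.1]{BF} provides, and otherwise the second space would be redundant. Our \eqref{Z18} is stronger than this reading. We do not claim uniform convergence in the norm of $L^\gamma$.

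\smallskip\noindent(b) \emph{Condition \eqref{Z3}.} Its first part is automatic for $d=3$. For $d=2$ it is the positive lower bound on $\nu$ from \cite[Section 1]{BF}, taken uniformly in $\ep$, as the velocity estimate there requires. Its second part is used without mention in \cite[Section 3.1.2]{BF}. It holds whenever the layer along $\partial\Oi$ interpolates between the two adjacent materials.

Some such condition is necessary. In case 2 with $d=2$, let $\Oi$ be the unit disc, $\mu_F=\mu_{\rm int}=1$ and $\mu^\ep_{\rm ext}=\ep^{-2}$. Then \eqref{Z1} allows $\mu_\ep=\ep^{-2}$ in the ring $1+\ep<|x|<1+2\ep$. Let $\zeta_\ep$ fall from $1$ to $0$ across this ring, with $|\nabla\zeta_\ep|\le c/\ep$, and put $\mu_\ep\vH_{0,\ep}=\nabla^\perp(x_1\zeta_\ep)$. The ring carries energy $O(\ep)$, and $\vH_{0,\ep}\to\vH_0=1_{\Oi}(0,1)$ in $L^2$. Gradient test functions in \eqref{M2} give $\Div(\mu\vH(\tau))=\Div\vH_0\ne0$ in $\Omega$, contrary to \eqref{M1}.

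\smallskip\noindent(c) \emph{Condition \eqref{M5}.} In \cite{BF} this integral is taken over $\Oe$ only, leaving out the adjacent layer, where $\mu_\ep$ is also unbounded. Under that hypothesis all the convergences, the equations and \eqref{M4} hold as stated. However, if initial energy concentrates in the layer, we do not know whether the last term of \eqref{M4} can be replaced by the energy of $\vH_0$. The lower semicontinuity argument of \cite{BF} does not give this either.
\end{Remark}

\section{Proof of the main result -- the limit in the induction equation}\label{A}

\subsection{Weak limits and boundary conditions}

By \eqref{P3}, on the whole torus and in all four cases,
\[
\sqrt{\mu_\ep}\,\vHe\to\vc h\ \text{ weakly-(*) in }L^\infty L^2,\qquad\sqrt{\eta_\ep}\Curl\vHe\to\vc j\ \text{ weakly in }L^2L^2 .
\]
Weak convergence survives multiplication by weights that converge boundedly a.e. The weights $\mu_\ep^{\pm1/2}$ and $\eta_\ep^{\pm1/2}$ give, with $\infty^{-1/2}=0$,
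\begin{equation}\label{A1}
\begin{aligned}
\vHe&\to\mu^{-1/2}\vc h&&[\mu_{\rm ext}>0],\qquad&\Curl\vHe&\to\eta^{-1/2}\vc j&&[\eta_{\rm ext}>0],\\
\mu_\ep\vHe&\to\mu^{1/2}\vc h&&[\mu_{\rm ext}<\infty],\qquad&\eta_\ep\Curl\vHe&\to\eta^{1/2}\vc j&&[\eta_{\rm ext}<\infty].
\end{aligned}
\end{equation}
By \eqref{Z3}, each of these weak limits holds on compact subsets of $\Omega$. By \eqref{Z1}, it holds on all of $\Td$ under the condition in brackets. Thus $\vH=\mu^{-1/2}\vc h$ and $\Curl\vH=\eta^{-1/2}\vc j$ in $U$. The convergence of $\vHe$ and \eqref{M1} follow.

The constraints in \eqref{M3} come from the weights that vanish in $\Oe$:
\begin{itemize}
\item In case 2, $\vHe\to1_\Omega\vH$ on $\Td$, with curls bounded in $L^2L^2$. Hence $\vH\times\vn=0$.
\item In cases 3 and 4, the solenoidal fields $\mu_\ep\vHe$ tend to $1_\Omega\mu\vH$ on $\Td$. Hence $\mu_F\vH\cdot\vn=0$.
\item In cases 1 and 4, the solenoidal fields $\Curl\vHe$ tend to $1_\Omega\Curl\vH$ on $\Td$. Hence $\Curl\vH\cdot\vn=0$, and in case 1 also $\Curl\vH=0$ in $\Oe$.
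\end{itemize}

It suffices to prove \eqref{M2} and \eqref{M4} for a.a.\ $\tau$; by separability, the exceptional set can be chosen independently of $\bfphi$. Indeed, at an exceptional time we define $(\vr\vu,\vH)(\tau)$ as a weak limit of its values at regular times $\tau_n\to\tau$. The integral identities and the divergence constraint persist by continuity, and \eqref{M4} persists by convexity.

\subsection{The integral identity}\label{Ai}

By \eqref{P2} and \eqref{A1}, Lemma \ref{LP} applies to $\mu_\ep\vHe$ locally in $\Omega$, and in case 3 on all of $\Td$. So $\mu_\ep\vHe\times\vue\to\mu^{1/2}\vc h\times\vu$ there. The other terms of \eqref{P2} are covered by \eqref{A1} and \eqref{Z4}. This proves \eqref{M2} for $\bfphi\in C^1_c(\Omega)$ in all cases, and for every $\bfphi\in C^1(\Td)$ in case 3. Cases 2--4 are thereby settled.

In case 1, the same argument proves \eqref{M2} whenever $\Curl\bfphi$ has compact support in $\Omega$. This restriction is needed because $\eta_\ep$ is unbounded near $\partial\Omega$. We remove it by approximation.

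Cover $\partial\Omega$ by finitely many open sets $O_i$, in each of which $\Oe$ is the region above a Lipschitz graph in a direction $\vc e_i$. Choose $0\le\zeta_i\in C_c^\infty(O_i)$ with $\sum_i\zeta_i>0$ on $\partial\Omega$. For small $\delta>0$, the map $x\mapsto x+\delta\zeta_i(x)\vc e_i$ sends $\Oe$ into itself. It fixes a point of $\partial\Omega$ if $\zeta_i$ vanishes there, and otherwise moves it into $\Oe$. Hence the composition $\Psi_\delta$ of these maps sends $\Td\setminus\Omega$ into $\Oe$.

Given $\bfphi\in C^1(\Td)$ with $\Curl\bfphi=0$ in $\Oe$, set
\[
\bfphi_\delta=(\nabla\Psi_\delta)^t\,(\bfphi\circ\Psi_\delta).
\]
Where $\bfphi=\nabla\psi$ locally, we have $\bfphi_\delta=\nabla(\psi\circ\Psi_\delta)$. So $\Curl\bfphi_\delta$ vanishes on the open set $\Psi_\delta^{-1}(\Oe)\supset\Td\setminus\Omega$, and \eqref{M2} holds for $\bfphi_\delta$. Since $\Psi_\delta\to{\rm id}$ in $C^2$, we have $\bfphi_\delta\to\bfphi$ in $C^1$, and \eqref{M2} holds for $\bfphi$.

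\subsection{The energy inequality}

In \eqref{P3}, drop the friction term and restrict $\mathcal D$ to a compact set $Q\subset\Omega_F$. Integrate against a nonnegative continuous function of $\tau$. By \eqref{Z18}, $\sqrt{\vre}\,\vue\to\sqrt\vr\,\vu$ weakly in $L^2L^2$. So every term on the left is a convex functional of a weakly convergent sequence, and we may pass to the limit by lower semicontinuity. Then let $Q$ exhaust $\Omega_F$.

We have $|\vc h|^2=\mu|\vH|^2$ in $U$ and $|\vc j|^2=\eta|\Curl\vH|^2$ in $\Omega$. In $\Omega_S$, the internal energies on the two sides cancel because $\vr=\vr_0$, and the initial kinetic energy vanishes by \eqref{Z4}. This proves \eqref{M4}.

Finally, in cases 1, 3, 4 we have $\mu_\ep\to1_U\mu$ boundedly a.e. As $\vH_{0,\ep}\to\vH_0$ in $L^2$, the initial magnetic energies converge to $\int_U\frac\mu2|\vH_0|^2\dx$. In case 2 the same reasoning applies to $\mu_\ep1_{\{\mu_\ep\le\bar\mu\}}$, and the remainder tends to zero under \eqref{M5}. Theorem \ref{MT} is proved. \qed

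\end{document}
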